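\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Pe}{\bar{\mathrm{Pe}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{The Exact Adaptivity Gain at Fixed Sample Size in\\ Active Hypothesis Testing with Two Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A decision maker has a fixed number of samples with which to identify one of $M$ hypotheses, and may use past observations to choose the sensing action for each sample. The best error exponent of such non-sequential adaptive policies has a single-letter formula for $M=2$. For $M\ge3$ it has been described only through bounds, or as the value of a differential game.

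This paper gives a single-letter formula for two actions and every $M$, provided that for each pair of hypotheses one action is at least as good as the other in all R\'enyi divergences of order below one. The better action may vary with the pair, and all Gaussian mean-shift models qualify. The formula involves at most four hypotheses at a time. It is attained by an explicit index policy that solves $O(M^2)$ scalar problems per sample. For two Gaussian actions, we also determine all achievable error exponent profiles of arbitrary composite problems, and show that adaptive policies always reach $3/4$ of the pairwise Chernoff bound, a constant that cannot be improved.
\end{abstract}

\section{Introduction}

This paper studies active hypothesis testing, the problem introduced by Chernoff~\cite{Chernoff59} in which a decision maker chooses the experiments that will reveal which of $M$ hypotheses is true. Naghshvar and Javidi~\cite{NJ} sorted the policies for this problem by two features: whether the sample size may depend on the data (sequential), and whether the actions may (adaptive). They gave asymptotically matching bounds for three of the four resulting classes. For non-sequential adaptive policies they obtained a one-sided bound only.

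This fourth class describes any adaptive experiment with a hard budget or deadline. Its difficulty is that errors come from atypical data, and atypical data also steer the choice of actions. With two hypotheses, adaptation does not improve the error exponent~\cite{Hayashi09,NAV}. With three it can, and Nitinawarat, Atia and Veeravalli~\cite{NAV} single out the exponent as hard to determine even in that case. Vijayan~\cite{Vijayan} has since identified it with the solution of a Hamilton--Jacobi--Isaacs equation in $M$ space variables. That description gives no formula, and the cost of the associated grid-based policy grows exponentially with $M$.

We solve the problem for two actions and any number of hypotheses, under a pairwise ordering condition. Only two things limit the exponent. The first is familiar: one pair of hypotheses may be hard to separate even with its better action. The second we call a \emph{fork}. The data may keep two pairs in doubt at once, one needing each action, until there is no longer time to resolve both. We compute the exponent of a fork exactly. We also show that a greedy policy, which serves the pairs most at risk, is subject to no other limitation.

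The paper proceeds as follows. Section~\ref{sec:setup} sets up the problem and reviews earlier work. Section~\ref{sec:main} states the main theorems, and Section~\ref{sec:cons} derives the gains and the error exponent region. Section~\ref{sec:gauss} treats Gaussian observations, including composite hypotheses. Section~\ref{sec:disc} lists what remains open. Proofs are in the appendix.

\underline{Notations}: Logarithms are natural. $D$ is the Kullback--Leibler divergence and $D_\alpha$ the R\'enyi divergence of order $\alpha$. We write $\Delta$ for the set of probability vectors on $\Omega=\{1,\dots,M\}$, and $\Delta_\ell$ for those supported on $\ell\subseteq\Omega$. For $p\in\Delta$ we put $p\cdot x=\sum_ip_ix_i$ and $w^p=\prod_iw_i^{p_i}$. A minimum over an empty set is $+\infty$.

\section{Problem Setup}
\label{sec:setup}

\subsection{Problem Formulation}

There are $M\ge2$ hypotheses and two sensing actions, $a$ and $b$. If hypothesis $i$ is true and action $c$ is taken, the observation has a known density $q_i^c$ with respect to a $\sigma$-finite measure $\nu$, independently of the past. We write $A(k)$ and $Z(k)$ for the action and the observation at time $k=0,1,\dots$, and $P_i$ for their joint law under hypothesis $i$.

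The prior $\boldsymbol\rho$ is positive, and $\Pe$ is the average probability of a wrong declaration. As in~\cite{NJ}, a policy that stops at time $\tau$ costs $\mathbb E[\tau]+L\Pe$, where $L$ is a penalty.

It costs nothing extra to treat a more general goal. Each hypothesis $i$ has a correct answer $\kappa(i)$ and a target exponent $r_i\ge0$. Let $\cP\ne\emptyset$ be the set of unordered pairs $\{i,j\}$ with $\kappa(i)\neq\kappa(j)$. The usual $M$-ary test has $\kappa(i)=i$ and $r=0$.

\subsection{Types of Policies}

A \emph{non-sequential adaptive} policy takes exactly $n$ samples and then declares an answer $\hat\kappa$. Each action may depend on $n$, on the past, and on private randomness. The least weighted risk of such a policy is
\begin{equation}
\cR_n(r):=\inf\ \sum_{i\in\Omega}e^{nr_i}P_i(\hat\kappa\neq\kappa(i)).
\end{equation}

For the $M$-ary test, $V_{NA}$ is the least cost in this class and $E_{NA}$ is its best error exponent. Since $\Pe$ and $\sum_iP_i(\hat\kappa\ne i)$ differ by a bounded factor, $E_{NA}$ is the decay rate of $\cR_n(0)$. The subscripts $NN$ and $SA$ refer to non-sequential non-adaptive and to sequential adaptive policies.

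\subsection{Information State}

Our policy keeps the weighted likelihoods
\begin{equation}
w_i(k):=e^{nr_i}\prod_{t=0}^{k-1}q_i^{A(t)}(Z(t)),\qquad i\in\Omega .
\end{equation}
It depends only on their ratios and on the remaining time $n-k$. For $r=0$ these ratios carry the same information as the posterior under a uniform prior.

\subsection{Overview of the Results and Literature Survey}

With one action, the exponent is the least pairwise Chernoff information~\cite{Leang}. With two hypotheses, it is the largest Chernoff information of an action~\cite{Hayashi09,NAV}. In general, \cite{NAV} determines $E_{NN}$ and bounds $E_{NA}$ from both sides. Its upper bound is the exponent of a decision maker who is told in advance which pair to separate.

Komiyama, Tsuchiya and Honda~\cite{KTH} express the best fixed-budget exponent as a limit of games with a growing number of batches. Vijayan~\cite{Vijayan}, the closest earlier work, turns this limit into a differential game. He also proposes a faster policy based on Blackwell approachability~\cite{Blackwell56}, without a guarantee of optimality. Zong~\cite{Zong} gives a game characterization for the related problem of fixed-length coding with feedback. Table~\ref{tab:lit} summarizes the situation.

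For composite hypotheses, the best-understood two-action problem is that of choosing the better of two arms. There, static allocations are optimal for Gaussian arms~\cite{KCG}, and uniform sampling cannot be dominated for Bernoulli arms~\cite{WAP}. In other identification problems no single policy is best at every instance~\cite{Degenne,Goldberger}. This raises the question of which trade-offs between instances are possible.

\begin{table}[t]
\centering
\caption{The non-sequential adaptive exponent}
\label{tab:lit}
\begin{tabular}{lll}
\toprule
Setting & Result & Source\\
\midrule
One action & single-letter & \cite{Leang}\\
Two hypotheses & single-letter & \cite{Hayashi09,NAV}\\
General & bounds & \cite{NJ,NAV}\\
General & value of a game & \cite{KTH,Vijayan}\\
Two pairwise ordered actions & single-letter & this paper\\
\bottomrule
\end{tabular}
\end{table}

Our contributions are the following.
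\begin{itemize}
\item We give a single-letter formula for $E_{NA}$, and for the whole region of achievable exponents, with two pairwise ordered actions and any $M$. We know of no earlier formula of this kind.
\item We give an explicit policy that attains it, with a finite-sample error bound whose prefactor is polynomial in $n$ and $M$.
\item For two actions that are not pairwise ordered, we show that the same formula is correct within an explicit factor, which tends to one as the signals become weak.
\item For two Gaussian actions, we characterize the achievable exponent profiles of every composite problem with countably many answers. We also determine when adaptivity helps and how close it must come to the pairwise bound.
\end{itemize}

Two ingredients have classical roots. Steering by a Chernoff bound on the future error is an instance of the method of pessimistic estimators~\cite{Raghavan}. A converse that first keeps several hypotheses alive and then commits to two of them appears in Berlekamp's three-message bound for the binary symmetric channel with feedback~\cite{Berlekamp}. What is new is the fork exponent, and the proof that these two ideas meet exactly at it.

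\section{Analytic Results}
\label{sec:main}

\subsection{Assumptions and Basic Definitions}

The first assumption is in force throughout. It is weaker than the bounded likelihood ratios required in~\cite{NJ}.

\begin{assumption}
\label{as:support}
For each action $c$, the densities $q_1^c,\dots,q_M^c$ have the same support.
\end{assumption}

The \emph{Chernoff function} of action $c$ is
\begin{equation}
\phi_c(p):=-\log\int\prod_{i\in\Omega}q_i^c(z)^{p_i}\,d\nu(z),\qquad p\in\Delta,
\end{equation}
the integral being over the common support. It is nonnegative and concave by H\"older's inequality, and finite and continuous by dominated convergence. Let $\bar\phi:=\max_{c,p}\phi_c(p)$. If $p$ puts mass $\alpha$ on $i$ and $1-\alpha$ on $j$, then $\phi_c(p)=(1-\alpha)D_\alpha(q_i^c\|q_j^c)$.

\begin{definition}
An \emph{assignment} gives an action $c(\ell)$ to each pair $\ell\in\cP$. It splits $\cP$ into the sets $\cP_a$ and $\cP_b$ of pairs assigned to $a$ and to $b$. For $\varrho\ge1$, it is \emph{$\varrho$-dominant} if
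\[
\max\{\phi_a(u),\phi_b(u)\}\le\varrho\,\phi_{c(\ell)}(u)
\quad\text{for all }\ell\in\cP,\ u\in\Delta_\ell .
\]
\end{definition}

\begin{assumption}[Pairwise ordering]
\label{as:order}
The assignment is $1$-dominant.
\end{assumption}

Such an assignment exists in each of the following cases.
\begin{itemize}
\item The observations are Gaussian, in any dimension, with a covariance that depends only on the action (Section~\ref{sec:gauss}).
\item The observation is $\mu_i^c+\sigma_cW$, where $W$ has a positive, even, log-concave density $g$. Indeed, $s\mapsto\int g(z)^\alpha g(z-s)^{1-\alpha}dz$ is even and log-concave~\cite{Prekopa}, so it is nonincreasing in $|s|$. The better action is the one with the larger $|\mu_i^c-\mu_j^c|/\sigma_c$.
\item For each pair, one of the two binary experiments is a garbling of the other~\cite{Blackwell53}. This follows from data processing. It is the degradation condition of~\cite{NJ}, except that the better action may now depend on the pair.
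\end{itemize}

\begin{definition}
Fix an assignment. The \emph{pair exponent} of $\ell\in\cP$ is
\begin{equation}
C_\ell(r):=\max_{u\in\Delta_\ell}\big[\phi_{c(\ell)}(u)-u\cdot r\big].
\end{equation}
The \emph{fork exponent} of $\ell\in\cP_a$ and $m\in\cP_b$ is
\begin{multline}
\label{eq:J}
J_{\ell m}(r):=\max_{t,u,v}\Big[\min\big\{\phi_a(p),\ \phi_b(p),\\
t\phi_a(u)+(1-t)\phi_b(v)\big\}-p\cdot r\Big],
\end{multline}
where $t\in[0,1]$, $u\in\Delta_\ell$, $v\in\Delta_m$ and $p=tu+(1-t)v$. The pairs $\ell$ and $m$ may share a hypothesis. Finally,
\begin{equation}
\label{eq:Psi}
\Psi(r):=\min\Big\{\min_{\ell\in\cP}C_\ell(r),\ \min_{\ell\in\cP_a,\,m\in\cP_b}J_{\ell m}(r)\Big\}.
\end{equation}
\end{definition}

The objective in \eqref{eq:J} is concave in $(tu,(1-t)v)$. So $\Psi$ is the least of $O(M^4)$ concave maximizations, each in at most three variables.

\begin{definition}
For $0\le k\le n$, the \emph{index} of a pair $\ell\in\cP$ is
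\begin{equation}
\label{eq:index}
f_\ell(k):=\min_{u\in\Delta_\ell}\ w(k)^u\,e^{-(n-k)\phi_{c(\ell)}(u)}.
\end{equation}
Let $F_c(k):=\sum_{\ell\in\cP_c}f_\ell(k)$. The \emph{index policy} takes action $a$ at time $k$ if $F_a(k)\ge F_b(k)$, and action $b$ otherwise. At time $n$ it declares $\kappa(i)$ for an $i$ that maximizes $w_i(n)$.
\end{definition}

The index is the Chernoff bound on the risk that the pair would incur if all remaining samples went to its assigned action.

\subsection{Main Theorems}

\begin{theorem}[Achievability]
\label{th:ach}
For every assignment, every $r$ and every $n\ge1$, the index policy satisfies
\begin{equation}
\sum_{i\in\Omega}e^{nr_i}P_i(\hat\kappa\ne\kappa(i))\le n\,e^{\bar\phi}M^4\,e^{-n\Psi(r)} .
\end{equation}
\end{theorem}

\begin{proof}
The full argument is in Appendix~\ref{app:ach}. In outline, the chosen action keeps the larger of $F_a$ and $F_b$ from growing on average. Any growth of $F_a+F_b$ is therefore bounded by a multiple of $\min\{F_a,F_b\}$. This minimum is large only when two pairs of opposite type are both at risk, and the fork exponent bounds the weight of that event.
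\end{proof}

\begin{theorem}[Converse]
\label{th:conv}
If the assignment is $\varrho$-dominant, then for every $r$,
\begin{equation}
\limsup_{n\to\infty}\,-\frac1n\log\cR_n(\varrho r)\le\varrho\,\Psi(r).
\end{equation}
\end{theorem}

\begin{proof}
The full argument is in Appendix~\ref{app:conv}. In outline, convex duality turns \eqref{eq:J} into a quota and an auxiliary observation law for each action. The observations follow these laws until the policy exhausts one quota. From then on they keep in doubt the pair that needed the other action. A change of measure converts this into a bound on the risk.
\end{proof}

Taking $\varrho=1$ in Theorem~\ref{th:conv} and combining it with Theorem~\ref{th:ach} gives the main result.

\begin{theorem}[Non-sequential adaptive policy]
\label{th:main}
Under Assumptions~\ref{as:support} and~\ref{as:order}, for every $M$, $\kappa$ and $r$,
\begin{equation}
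\lim_{n\to\infty}-\frac1n\log\cR_n(r)=\Psi(r),
\end{equation}
and the index policy attains this limit. In particular, for the $M$-ary test,
\begin{equation}
E_{NA}=\Psi(0).
\end{equation}
\end{theorem}

\begin{remark}
The converse uses dominance only for the one or two pairs in a term that attains the minimum in \eqref{eq:Psi}. The formula is therefore exact whenever those pairs are assigned to dominant actions, whatever happens for the others.
\end{remark}

\section{Consequences of the Bounds}
\label{sec:cons}

\subsection{Sequentiality and Adaptivity Gains}

Consider the $M$-ary test with a uniform prior. Suppose, as in~\cite{NJ}, that every pair is distinguished by some action and that all likelihood ratios $q_i^c/q_j^c$ are at most $\xi<\infty$. It is shown there that, up to $o(\log L)$, we have $V_{NN}=\log L/E_{NN}$ and $V_{SA}=\log L/E_{SA}$, where
\begin{align}
E_{NN}&=\max_{\lambda}\min_{\ell\in\cP}\max_{u\in\Delta_\ell}\sum_c\lambda_c\phi_c(u),\label{eq:NN}\\
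\frac1{E_{SA}}&=\frac1M\sum_i\Big(\max_\lambda\min_{j\ne i}\sum_c\lambda_cD(q_i^c\|q_j^c)\Big)^{-1},
\end{align}
and $\lambda$ ranges over distributions on $\{a,b\}$.

By Theorem~\ref{th:main}, the least error with $n$ samples is $e^{-n\Psi(0)+o(n)}$, and $\Psi(0)\ge E_{NN}>0$. Minimizing $n+L\Pe$ over $n$ gives the missing cost, and with it the two gains that involve this class.

\begin{corollary}
\label{cor:gains}
In this setting, under Assumption~\ref{as:order}, $V_{NA}=\log L/\Psi(0)+o(\log L)$. The adaptivity gain at fixed sample size, and the sequentiality gain among adaptive policies, are
\begin{align*}
V_{NN}-V_{NA}&=\Big(\frac1{E_{NN}}-\frac1{\Psi(0)}\Big)\log L+o(\log L),\\
V_{NA}-V_{SA}&=\Big(\frac1{\Psi(0)}-\frac1{E_{SA}}\Big)\log L+o(\log L).
\end{align*}
\end{corollary}

\subsection{Reliability and Error Exponent}

Call $r$ \emph{achievable} if some sequence of policies, one for each $n$, has
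\begin{equation}
\label{eq:achievable}
\liminf_{n\to\infty}-\frac1n\log P_i(\hat\kappa\ne\kappa(i))\ge r_i\quad\text{for every }i.
\end{equation}
For finitely many hypotheses this says that $\cR_n(r)\le e^{o(n)}$. Each term of \eqref{eq:Psi} involves at most four hypotheses, so Theorem~\ref{th:main} has the following consequence.

\begin{corollary}
\label{cor:region}
Under Assumptions~\ref{as:support} and~\ref{as:order}, $r$ is achievable if and only if $\Psi(r)\ge0$. Equivalently, $r$ is achievable if and only if it is achievable in every subproblem with at most four hypotheses.
\end{corollary}

Without Assumption~\ref{as:order}, the formula still gives two-sided bounds.

\begin{corollary}
\label{cor:weak}
If all likelihood ratios are at most $\xi$, then a $\xi^2$-dominant assignment exists. For that assignment,
\[
\Psi(0)\le E_{NA}\le\xi^2\,\Psi(0).
\]
\end{corollary}

The proof is in Appendix~\ref{app:weak}. Thus the index policy is optimal to first order as $\xi\to1$ in every two-action model, uniformly in $M$.

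\section{Special Case: Gaussian Observations}
\label{sec:gauss}

\subsection{Analytical Results}

Let $q_i^c=N(\mu_i^c,\Sigma_c)$ with $\Sigma_c$ nonsingular, and put
\[
\delta^c_{ij}:=D(q_i^c\|q_j^c)=\tfrac12(\mu_i^c-\mu_j^c)^{\mathsf T}\Sigma_c^{-1}(\mu_i^c-\mu_j^c).
\]
Completing the square gives
\begin{equation}
\label{eq:gauss}
\phi_c(p)=\sum_{i<j}p_ip_j\,\delta^c_{ij}.
\end{equation}
Assign each pair to the action with the larger $\delta^c_{ij}$, and give ties to $a$. Then Assumption~\ref{as:order} holds.

The index is explicit. With $S=(n-k)\max_c\delta^c_{ij}$ and $x=\log(w_i(k)/w_j(k))$,
\[
f_{\{i,j\}}(k)=\sqrt{w_i(k)w_j(k)}\,\exp\Big(-\frac S4-\frac{x^2}{4S}\Big)\quad\text{if }|x|<S,
\]
and $f_{\{i,j\}}(k)=\min\{w_i(k),w_j(k)\}$ otherwise.

For the $M$-ary test, the pairwise upper bound of~\cite{NAV} is
\[
\bar E:=\tfrac14\min_{i\ne j}\max_c\delta^c_{ij}.
\]
Formula \eqref{eq:NN} holds whenever the log-likelihood ratios have finite second moments~\cite{NAV}. Here it reads
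\[
E_{NN}=\tfrac14\max_\lambda\min_{i\ne j}\sum_c\lambda_c\delta^c_{ij}.
\]

\begin{theorem}[Size of the adaptivity gain]
\label{th:gain}
For the $M$-ary test with two Gaussian actions:
\begin{enumerate}
\item $E_{NA}\ge\frac34\bar E$, and equality holds in a model with three hypotheses.
\item $E_{NA}>E_{NN}$ if and only if $\bar E>E_{NN}$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:gain}. Non-adaptive policies can guarantee only $\frac12\bar E$. This fraction is achieved by $\lambda=(\frac12,\frac12)$, and it is the best possible when the mean vectors $(\mu_i^a,\mu_i^b)$ are $(0,0),(1,0),(2,2),(2,3)$ and the variances are one.

We now allow composite hypotheses. Let $\Theta$ be an arbitrary set of instances, each with means $\mu_\theta^a$ and $\mu_\theta^b$. Let $\kappa$ map $\Theta$ to a countable set of answers, and let $r:\Theta\to[0,\infty)$ be any function. Achievability is again defined by \eqref{eq:achievable}, now for every $\theta\in\Theta$.

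\begin{theorem}[Composite hypotheses]
\label{th:comp}
With two Gaussian actions, the profile $r$ is achievable if and only if
\[
C_\ell(r)\ge0\quad\text{and}\quad J_{\ell m}(r)\ge0
\]
for all $\ell\in\cP$ and all $(\ell,m)\in\cP_a\times\cP_b$, respectively. Equivalently, $r$ is achievable if and only if it is achievable on every set of at most four instances.
\end{theorem}

The proof is in Appendix~\ref{app:comp}. No compactness, continuity or separation between the answers is needed. The theorem covers every fixed-budget identification problem with one correct answer per instance, countably many answers, and two Gaussian arms of known variance.

\subsection{Numerical Example}

Take three hypotheses, unit variances and
\[
\mu^a=(1,0,-\beta),\qquad\mu^b=(-\beta,0,1),\qquad0\le\beta\le1 .
\]
For $\beta=0$ this is a noisy binary search among three ordered items. Here $\bar E=1/8$ and $E_{NN}=(1+\beta^2)/16$.

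The pair $\{1,3\}$ is equally well separated by both actions. Taking $t=1$ in \eqref{eq:J} shows that its fork with $\{2,3\}$ has exponent at least $1/8$. It remains to evaluate the fork of $\{1,2\}$ and $\{2,3\}$. By concavity and symmetry we may take $t=\frac12$, $u=(2s,1-2s,0)$ and $v=(0,1-2s,2s)$. This gives
\[
J=\max_{0\le s\le1/2}\min\Big\{\frac{s(1+\beta^2)-s^2(1-\beta)^2}{2},\ s(1-2s)\Big\}.
\]
The first term increases with $s$, the second peaks at $s=\frac14$, and they cross at $s=(1-\beta)/(3-\beta)$. Therefore
\begin{equation}
E_{NA}=\begin{cases}\dfrac{1-\beta^2}{(3-\beta)^2},&0\le\beta\le\frac13,\\[2mm]
\dfrac18,&\frac13\le\beta\le1.\end{cases}
\end{equation}
Table~\ref{tab:ex} lists two members of this family, together with the extremal model of Theorem~\ref{th:gain}.

\begin{table}[t]
\centering
\caption{Exponents of three unit-variance Gaussian models}
\label{tab:ex}
\begin{tabular}{ccccc}
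\toprule
$\mu^a$ & $\mu^b$ & $E_{NN}$ & $E_{NA}$ & $\bar E$\\
\midrule
$(1,0,0)$ & $(0,0,1)$ & $1/16$ & $1/9$ & $1/8$\\[1pt]
$(1,0,-\frac13)$ & $(-\frac13,0,1)$ & $5/72$ & $1/8$ & $1/8$\\[1pt]
$(1,0,0)$ & $(0,\frac12,-\frac12)$ & $1/14$ & $3/32$ & $1/8$\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion and Future Work}
\label{sec:disc}

For two pairwise ordered actions, we have determined the non-sequential adaptive exponent for any number of hypotheses. Both the formula and an optimal policy can be computed without solving a dynamic program.

We have not determined $E_{NA}$ for general models. With three or more actions, a policy can answer a fork with an action that is best for neither pair but useful for both. Our converse does not cover that response, and the index policy never uses it.

With two actions whose R\'enyi divergences cross, the better action for a pair depends on its current likelihood ratio. Theorems~\ref{th:ach} and~\ref{th:conv} then give bounds that need not coincide. Closing that gap is the natural next step.

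\appendix

\subsection{Theorem~\ref{th:ach}, achievability}
\label{app:ach}

The index policy is deterministic, so each action is a function of the earlier observations. For a nonnegative function $G$ of the first $k$ observations, let $\langle G\rangle$ be its integral with respect to $\nu^k$. Each observation is integrated over the support of the action taken. Put $F:=F_a+F_b$.

\emph{The two ends.} If $\ell=\{i,j\}$, then $f_\ell(n)=\min\{w_i(n),w_j(n)\}$. Let $i^*$ be the maximizer used in the declaration. Every $j$ with $\kappa(j)\ne\kappa(i^*)$ has $w_j(n)=f_{\{i^*,j\}}(n)$. Hence
\begin{equation}
\label{eq:end}
\sum_ie^{nr_i}P_i(\hat\kappa\ne\kappa(i))
=\Big\langle\sum_{j:\kappa(j)\ne\hat\kappa}w_j(n)\Big\rangle\le\langle F(n)\rangle .
\end{equation}
At time $0$ we have $f_\ell(0)=e^{-nC_\ell(r)}$.

\emph{One step.} Fix the history at time $k<n$ and let $c=A(k)$. Let $u$ attain the minimum that defines $f_\ell(k)$. Using this $u$ as a candidate in $f_\ell(k+1)$ and integrating over $Z(k)$ gives
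\begin{align*}
\int f_\ell(k+1)\,d\nu
&\le w(k)^u\,e^{-\phi_c(u)}\,e^{-(n-k-1)\phi_{c(\ell)}(u)}\\
&=f_\ell(k)\,e^{\phi_{c(\ell)}(u)-\phi_c(u)} .
\end{align*}
The last factor equals $1$ if $\ell\in\cP_c$ and is at most $e^{\bar\phi}$ otherwise. The policy chooses the action with the larger $F_c(k)$. Therefore
\begin{equation}
\label{eq:step}
\langle F(k+1)\rangle\le\langle F(k)\rangle+e^{\bar\phi}\big\langle\min\{F_a(k),F_b(k)\}\big\rangle .
\end{equation}

\emph{The cross term.} For nonnegative numbers, $\min\{x+x',y\}\le\min\{x,y\}+\min\{x',y\}$. It follows that
\[
\min\{F_a(k),F_b(k)\}\le\sum_{\ell\in\cP_a}\sum_{m\in\cP_b}\min\{f_\ell(k),f_m(k)\}.
\]
Fix $\ell$ and $m$, and let $t,u,v,p$ attain $J_{\ell m}(r)$. Write
\[
\alpha:=\min\{\phi_a(p),\phi_b(p)\},\qquad\alpha':=t\phi_a(u)+(1-t)\phi_b(v).
\]
Using $u$ and $v$ as candidates in \eqref{eq:index},
\[
\min\{f_\ell(k),f_m(k)\}\le f_\ell(k)^tf_m(k)^{1-t}\le w(k)^p\,e^{-(n-k)\alpha'} .
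\]
Whichever action is taken, integrating out one observation multiplies $w^p$ by at most $e^{-\alpha}$. Hence $\langle w(k)^p\rangle\le e^{np\cdot r-k\alpha}$. Both $\alpha-p\cdot r$ and $\alpha'-p\cdot r$ are at least $J_{\ell m}(r)$, so
\begin{equation}
\label{eq:cross}
\big\langle\min\{f_\ell(k),f_m(k)\}\big\rangle\le e^{-nJ_{\ell m}(r)} .
\end{equation}

Sum \eqref{eq:step} over $k$ and use \eqref{eq:end} and \eqref{eq:cross}. The weighted risk is at most
\[
\sum_{\ell\in\cP}e^{-nC_\ell(r)}+n\,e^{\bar\phi}\sum_{\ell\in\cP_a}\sum_{m\in\cP_b}e^{-nJ_{\ell m}(r)} .
\]
The first sum has at most $M^2/2$ terms and the second at most $M^4/16$. The theorem follows. \hfill$\blacksquare$

\subsection{Theorem~\ref{th:conv}, converse}
\label{app:conv}

Fix $\epsilon>0$. Lemma~\ref{lem:var} in Appendix~\ref{app:tech} provides convex sets $\cD_a,\cD_b\subseteq[0,\infty)^M$ such that, for every $p\in\Delta$,
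\begin{align}
p\cdot d&\ge\phi_c(p)&&\text{for all }d\in\cD_c,\label{eq:low}\\
p\cdot d&\le\phi_c(p)+\epsilon&&\text{for some }d\in\cD_c.\label{eq:up}
\end{align}
A vector $d\in\cD_c$ stands for an auxiliary observation law whose divergence from each $q_i^c$ is at most $d_i$.

A \emph{response rule} chooses at each time $k$ a vector $d(k)\in\cD_{A(k)}$, as a function of $A(0),\dots,A(k)$. By Lemma~\ref{lem:com}, it suffices to find a rule that, against every action sequence, keeps two coordinates of $\sum_kd(k)$ small, namely those of some pair in $\cP$.

\emph{Step 1: committing to a pair.} Suppose that $T\le n$ samples remain and that the responses so far sum to $x\in[0,\infty)^M$. Suppose that for some $\ell\in\cP$ and $\gamma\in\mathbb R$,
\begin{equation}
\label{eq:commit}
u\cdot x+T\phi_{c(\ell)}(u)\le n(u\cdot r+\gamma)\quad\text{for all }u\in\Delta_\ell .
\end{equation}
We claim that the rule can be continued so that, whatever the remaining actions are,
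\begin{equation}
\label{eq:final}
\sum_{k=0}^{n-1}d_i(k)\le n(\varrho r_i+\varrho\gamma+2\epsilon)\quad\text{for both }i\in\ell .
\end{equation}

Fix an action $c$. For each $u\in\Delta_\ell$, \eqref{eq:up} and dominance give a vector $d\in\cD_c$ with
\begin{align*}
u\cdot(x+Td)&\le u\cdot x+\varrho T\phi_{c(\ell)}(u)+n\epsilon\\
&\le\varrho n(u\cdot r+\gamma)+n\epsilon .
\end{align*}
The second line uses \eqref{eq:commit}, $u\cdot x\ge0$ and $\varrho\ge1$. Apply Fact~\ref{fact:sep} to the restrictions to $\ell$ of the vectors $x+Td-n\varrho r$, $d\in\cD_c$. It yields a single $\hat d^c\in\cD_c$ with
\[
x_i+T\hat d^c_i\le n(\varrho r_i+\varrho\gamma+2\epsilon)\quad\text{for both }i\in\ell .
\]
From now on, respond to $c$ with $\hat d^c$. The final sum is a convex combination of $x+T\hat d^a$ and $x+T\hat d^b$, which proves \eqref{eq:final}.

\emph{Step 2: the pair bound.} At time $0$, condition \eqref{eq:commit} holds with $x=0$, $T=n$ and $\gamma=C_\ell(r)$.

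\emph{Step 3: the parameters of a fork.} Fix $\ell\in\cP_a$ and $m\in\cP_b$, and write $J=J_{\ell m}(r)$. For $d,d'\in\mathbb R^M$, let $y(d,d')\in\mathbb R^4$ list the two coordinates of $d-r$ in $\ell$, followed by the two coordinates of $d'-r$ in $m$. Define the convex sets
\begin{align*}
Y_a&:=\{y(d,d):d\in\cD_a\},\\
Y_b&:=\{y(d,d):d\in\cD_b\},\\
Y_0&:=\{y(d,d'):d\in\cD_a,\ d'\in\cD_b\}.
\end{align*}

Every probability vector on the four coordinates has the form $\pi=(tu,(1-t)v)$ with $u\in\Delta_\ell$ and $v\in\Delta_m$. Let $p=tu+(1-t)v$. By \eqref{eq:up}, the sets $Y_a$, $Y_b$ and $Y_0$ contain points $y$ for which $\pi\cdot y+p\cdot r-\epsilon$ is at most
\[
\phi_a(p),\qquad\phi_b(p),\qquad t\phi_a(u)+(1-t)\phi_b(v),
\]
respectively. By \eqref{eq:J}, one of these three points has $\pi\cdot y\le J+\epsilon$.

Fact~\ref{fact:sep} now gives a point in the convex hull of $Y_a\cup Y_b\cup Y_0$ with all coordinates below $J+2\epsilon$. As the three sets are convex, there are $s_a,s_b,s_0\ge0$ with sum one, and vectors $d^c,\tilde d^c\in\cD_c$ for $c=a,b$, such that
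\begin{align}
s_ad^a_i+s_bd^b_i+s_0\tilde d^a_i&\le r_i+J+2\epsilon,&&i\in\ell,\label{eq:forka}\\
s_ad^a_i+s_bd^b_i+s_0\tilde d^b_i&\le r_i+J+2\epsilon,&&i\in m.\label{eq:forkb}
\end{align}

\emph{Step 4: the fork rule.} Let $N_c$ count the uses of action $c$ so far. As long as $N_a<\lfloor ns_a\rfloor$ and $N_b<\lfloor ns_b\rfloor$, respond to $a$ with $d^a$ and to $b$ with $d^b$. This phase ends by time $n$.

Suppose that it ends with $N_b=\lfloor ns_b\rfloor$. Then $N_a\le ns_a$ and $x=N_ad^a+N_bd^b$. The remaining time satisfies
\[
T=n-N_a-N_b\le(ns_a-N_a)+ns_0+1 .
\]
For $u\in\Delta_\ell$, \eqref{eq:low} gives
\[
T\phi_a(u)\le(ns_a-N_a)\,u\cdot d^a+ns_0\,u\cdot\tilde d^a+\bar\phi .
\]
Add $u\cdot x\le N_a\,u\cdot d^a+ns_b\,u\cdot d^b$ and apply \eqref{eq:forka}:
\[
u\cdot x+T\phi_a(u)\le n(u\cdot r+J+2\epsilon)+\bar\phi .
\]
This is \eqref{eq:commit} for the pair $\ell$, with $\gamma=J+2\epsilon+\bar\phi/n$.

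Otherwise the phase ends with $N_a=\lfloor ns_a\rfloor$. The same computation with \eqref{eq:forkb} gives \eqref{eq:commit} for the pair $m$, with the same $\gamma$. In either case the rule continues as in Step~1.

\emph{Conclusion.} Use Step~2 or Step~4, according to which term attains the minimum in \eqref{eq:Psi}. Every action sequence then satisfies \eqref{eq:final} for some pair in $\cP$, with $\gamma=\Psi(r)+2\epsilon+\bar\phi/n$. Lemma~\ref{lem:com}, applied to the targets $\varrho r$, gives
\[
\limsup_{n\to\infty}-\frac1n\log\cR_n(\varrho r)\le\varrho(\Psi(r)+2\epsilon)+2\epsilon .
\]
Let $\epsilon\to0$. \hfill$\blacksquare$

\subsection{Corollary~\ref{cor:weak}, actions that are not ordered}
\label{app:weak}

Fix a pair $\{i,j\}$ and an action $c$. Put $\psi(\alpha)=(1-\alpha)D_\alpha(q_i^c\|q_j^c)$, so that $\psi(0)=\psi(1)=0$. Then $-\psi''(\alpha)$ is the variance of $\log(q_i^c/q_j^c)$ under the density $Q_\alpha\propto(q_i^c)^\alpha(q_j^c)^{1-\alpha}$.

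The ratio $Q_\alpha/Q_{1/2}$ is a normalized version of $(q_i^c/q_j^c)^{\alpha-1/2}$, so it lies in $[\xi^{-1},\xi]$. A variance is a minimum of mean squares. Hence $-\psi''(\alpha)$ is within a factor $\xi$ of $v_c:=-\psi''(1/2)$, and
\[
\frac{v_c}{2\xi}\,\alpha(1-\alpha)\le\psi(\alpha)\le\frac{\xi v_c}{2}\,\alpha(1-\alpha).
\]
Assigning each pair to the action with the larger $v_c$ is therefore $\xi^2$-dominant. Apply Theorems~\ref{th:ach} and~\ref{th:conv} with $r=0$. \hfill$\blacksquare$

\subsection{Theorem~\ref{th:gain}, size of the adaptivity gain}
\label{app:gain}

Both claims are trivial if $\bar E=0$, so assume $\bar E>0$. Since $\min_\ell C_\ell(0)=\bar E$, only the fork exponents need to be bounded.

\emph{Part 1.} Rescale the means so that $\bar E=\frac14$. Then $\delta_\ell^{c(\ell)}\ge1$ for every pair. We show that every fork exponent is at least $\frac3{16}$.

First let the pairs overlap, say $\ell=\{1,2\}$ and $m=\{2,3\}$. Interchanging the roles of the actions if necessary, assume $\{1,3\}\in\cP_a$. Take $t=\frac12$, $u=(\frac12,\frac12,0)$ and $v=(0,\frac14,\frac34)$, so that $p=(\frac14,\frac38,\frac38)$. The three terms in \eqref{eq:J} satisfy
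\begin{align*}
\phi_a(p)&\ge p_1p_2+p_1p_3=\tfrac3{16},\\
\phi_b(p)&\ge\tfrac34\,\phi_b(0,\tfrac12,\tfrac12)\ge\tfrac3{16},\\
t\phi_a(u)+(1-t)\phi_b(v)&\ge\tfrac18+\tfrac3{32}>\tfrac3{16}.
\end{align*}
The second line uses the concavity and nonnegativity of $\phi_b$.

Now let $\ell=\{1,2\}$ and $m=\{3,4\}$. Take $u$ and $v$ uniform on their pairs, so that the third term is at least $\frac14$ for every $t$. There are four pairs with one element in $\ell$ and one in $m$. By symmetry, assume that at least two of them lie in $\cP_a$.

If exactly two do, take $t=\frac12$. Then $p$ is uniform on four hypotheses and each action is assigned three of the six pairs. By \eqref{eq:gauss}, both $\phi_a(p)$ and $\phi_b(p)$ are at least $\frac3{16}$.

If at least three do, relabel so that $\{1,3\},\{1,4\},\{2,3\}\in\cP_a$, and take $t=\frac14$. Then $p=(\frac18,\frac18,\frac38,\frac38)$, and $\phi_b(p)\ge\frac34\phi_b(v)\ge\frac3{16}$. Moreover,
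\[
64\,\phi_a(p)\ge10+3\delta^a_{24}+9\delta^a_{34}.
\]
The square root of $\delta^a$ obeys the triangle inequality, so $\sqrt{\delta^a_{24}}+\sqrt{\delta^a_{34}}\ge\sqrt{\delta^a_{23}}\ge1$. By Cauchy--Schwarz, $3\delta^a_{24}+9\delta^a_{34}\ge\frac94$. Thus $\phi_a(p)>\frac{12}{64}=\frac3{16}$.

For equality, take unit variances, $\mu^a=(1,0,0)$ and $\mu^b=(0,\frac12,-\frac12)$. Then $\bar E=\frac18$, $\{1,2\}\in\cP_a$ and $\{2,3\}\in\cP_b$. For every $p$,
\[
\phi_a(p)=\tfrac12p_1(1-p_1),\qquad\phi_b(p)\le\tfrac18(1-p_1).
\]
The first is at most $\frac3{32}$ when $p_1\le\frac14$, and the second is at most $\frac3{32}$ when $p_1\ge\frac14$. Hence $E_{NA}\le\frac3{32}=\frac34\bar E$.

\emph{Part 2.} Since $E_{NN}\le E_{NA}\le\bar E$, one direction is immediate. Suppose that $\bar E>E_{NN}$, and let $\lambda$ attain $E_{NN}$. Then $\sum_c\lambda_c\delta^c_{ij}\ge4E_{NN}>0$ for all $i\ne j$.

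Given a fork, take $u$ and $v$ uniform on their pairs. The third term in \eqref{eq:J} is then at least $\bar E$. The difference $\phi_a(p)-\phi_b(p)$ is nonpositive at $t=0$ and nonnegative at $t=1$, so it vanishes at some $t$. If this $t$ is $0$ or $1$, the common value is a pair exponent, and so is at least $\bar E$. Otherwise $\sum_ip_i^2<\frac12$ by strict convexity, and the common value is
\[
\sum_{i<j}p_ip_j\sum_c\lambda_c\delta^c_{ij}\ge2E_{NN}\Big(1-\sum_ip_i^2\Big)>E_{NN}.
\]
Every fork exponent therefore exceeds $E_{NN}$, and so does $\Psi(0)$. \hfill$\blacksquare$

\subsection{Theorem~\ref{th:comp}, composite hypotheses}
\label{app:comp}

Necessity follows from Corollary~\ref{cor:region}, applied to finite subsets of $\Theta$. For sufficiency we may assume that $\Theta$ is infinite and that at least two answers occur.

For each answer, the points $(\mu^a_\theta,\mu^b_\theta,r(\theta))$ of the instances with that answer form a subset of a Euclidean space. Choose countably many instances whose points are dense in that subset. Let $\theta_1,\theta_2,\dots$ be a sequence of distinct instances containing all those chosen.

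Let $\bar\phi_k$ be the constant $\bar\phi$ of the subproblem on $\theta_1,\dots,\theta_k$. Choose $k(n)\to\infty$ so slowly that $e^{\bar\phi_{k(n)}}k(n)^4\le n$ for large $n$. With $n$ samples, run the index policy for the first $k(n)$ instances. This subproblem has $\Psi(r)\ge0$. By Theorem~\ref{th:ach}, for each fixed $j$ and all large $n$,
\begin{equation}
\label{eq:dense}
P_{\theta_j}(\hat\kappa\ne\kappa(\theta_j))\le n^2e^{-nr(\theta_j)} .
\end{equation}

Now fix any $\theta$, and let $\theta_j$ have the same answer. Put $\delta=\max_cD(q^c_\theta\|q^c_{\theta_j})$. For $h>1$, the Gaussian densities satisfy
\[
\int(q_\theta^c)^h(q_{\theta_j}^c)^{1-h}\,d\nu\le e^{h(h-1)\delta}.
\]
Conditioning on one sample at a time, the $h$-th moment of $dP_\theta/dP_{\theta_j}$ under $P_{\theta_j}$ is at most $e^{nh(h-1)\delta}$. H\"older's inequality then gives, for every event $G$,
\[
P_\theta(G)\le e^{n(h-1)\delta}\,P_{\theta_j}(G)^{1-1/h}.
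\]
Together with \eqref{eq:dense}, this shows that the error exponent at $\theta$ is at least $(1-1/h)r(\theta_j)-(h-1)\delta$. Choose the $\theta_j$ so that $\delta\to0$ and $r(\theta_j)\to r(\theta)$, and then let $h\to\infty$. \hfill$\blacksquare$

\subsection{Technical Background}
\label{app:tech}

The tools in this subsection are standard. We prove them in the form needed above.

\begin{fact}[Separation]
\label{fact:sep}
Let $Y\subseteq\mathbb R^k$ be convex. Suppose that for every probability vector $\pi$ some $y\in Y$ has $\pi\cdot y<\gamma$. Then some $y\in Y$ has all its coordinates below $\gamma$.
\end{fact}

\begin{IEEEproof}
Otherwise $Y$ is disjoint from the open convex set $O=\{y:\max_iy_i<\gamma\}$. There is then a nonzero $\pi$ with $\inf_Y\pi\cdot y\ge\sup_O\pi\cdot y$. The supremum is finite, so $\pi\ge0$. After normalizing $\pi$ the supremum equals $\gamma$, which contradicts the hypothesis.
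\end{IEEEproof}

For $B<\infty$, let $\mathcal Q_c$ be the set of probability densities $Q$ with $Q\le B\min_iq_i^c$. Define
\[
\cD_c:=\{d\in\mathbb R^M:\exists Q\in\mathcal Q_c,\ d_i\ge D(Q\|q_i^c)\text{ for all }i\}.
\]

\begin{lemma}
\label{lem:var}
The sets $\cD_c$ are convex subsets of $[0,\infty)^M$ and satisfy \eqref{eq:low}. For every $\epsilon>0$ there is a $B$ for which they also satisfy \eqref{eq:up} for all $p\in\Delta$.
\end{lemma}

\begin{IEEEproof}
Convexity follows from that of $\mathcal Q_c$ and of the divergence. Write $g_p=\prod_i(q_i^c)^{p_i}$. By Jensen's inequality,
\[
\sum_ip_iD(Q\|q_i^c)=\int Q\log\frac Q{g_p}\,d\nu\ge\phi_c(p),
\]
which is \eqref{eq:low}.

Let $S_h=\{z:\max_iq_i^c(z)\le h\min_iq_i^c(z)\}$ and $I_h(p)=\int_{S_h}g_p\,d\nu$. By Assumption~\ref{as:support},
\[
0\le e^{-\phi_c(p)}-I_h(p)\le\sum_i\int_{\text{outside }S_h}q_i^c\,d\nu\longrightarrow0
\]
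as $h\to\infty$, uniformly in $p$. Since $\phi_c\le\bar\phi$, a single $h$ gives $I_h(p)\ge e^{-\phi_c(p)-\epsilon}$ for all $p$ and both actions. The density $Q=g_p\mathbf 1_{S_h}/I_h(p)$ lies in $\mathcal Q_c$ for $B=he^{\bar\phi+\epsilon}$. It satisfies
\[
\sum_ip_iD(Q\|q_i^c)=-\log I_h(p)\le\phi_c(p)+\epsilon,
\]
which is \eqref{eq:up}.
\end{IEEEproof}

\begin{lemma}
\label{lem:com}
Suppose that a response rule has the following property. For every action sequence of length $n$ there is a pair $\ell\in\cP$ with $\sum_kd_i(k)\le n(r_i+\gamma)$ for both $i\in\ell$. Then
\[
\cR_n(r)\ge\tfrac12\exp\big(-n\gamma-\sqrt{2M\sigma^2n}\big),
\]
where $\sigma^2:=\sup_{0<x\le B}x\log^2x$.
\end{lemma}

\begin{IEEEproof}
Fix a policy. Associate with each response $d(k)$ a density $Q_k\in\mathcal Q_{A(k)}$ as in the definition of $\cD_{A(k)}$. Let $\mathbb Q$ be the law of the experiment in which the policy chooses the actions and $Z(k)$ is drawn from $Q_k$. The policy's own randomization cancels in likelihood ratios, so
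\[
\Lambda_i:=\log\frac{d\mathbb Q}{dP_i}=\sum_{k=0}^{n-1}\log\frac{Q_k(Z(k))}{q_i^{A(k)}(Z(k))}.
\]

Under $\mathbb Q$, given the past and $A(k)$, the $k$-th summand has mean at most $d_i(k)$. Its second moment is at most $\sigma^2$, because $Q_k/q_i^{A(k)}\le B$. Apply Chebyshev's inequality to each of the $M$ centered sums, which are martingales. With $\mathbb Q$-probability at least $\frac12$,
\[
\Lambda_i\le\sum_kd_i(k)+\sqrt{2M\sigma^2n}\quad\text{for all }i .
\]

On this event, consider the pair $\ell$ that corresponds to the realized actions. Its two members have different answers, so the declaration is wrong for at least one $i\in\ell$. For that $i$ we have $nr_i-\Lambda_i\ge-n\gamma-\sqrt{2M\sigma^2n}$. The lemma now follows from
\[
\sum_ie^{nr_i}P_i(\hat\kappa\ne\kappa(i))\ge\mathbb E_{\mathbb Q}\Big[\sum_{i:\kappa(i)\ne\hat\kappa}e^{nr_i-\Lambda_i}\Big].
\]
\end{IEEEproof}

\end{document}
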